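\documentclass[11pt,a4paper]{amsart}
\usepackage{amsthm,amssymb,enumerate}
\usepackage[all]{xy}
\usepackage{hyperref}
\usepackage[margin=2.3cm]{geometry}
\newcommand{\ct}{\mathbf{t}}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\begin{document}

\title{Equivariant products via acyclic models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kaji and Tene constructed an intersection product for spaces over the Borel construction of a manifold. They showed that it vanishes in high degrees, and that a natural secondary product exists there. We give a short proof of these results. By acyclic models, multiplication by a cycle of high degree has an essentially unique natural null-homotopy. Its existence is the vanishing theorem, the difference of two such null-homotopies is the secondary product, and uniqueness gives the naturality.
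\end{abstract}

\maketitle

\section{Introduction}

Let a compact Lie group $G$ of dimension $d$ act smoothly on a manifold $M$ of dimension $m$, with Borel construction $M_G$. We do not require $G$ to be connected or $M$ to be compact. Fix a multiplicative (co)homology theory $h$, as in \cite{tD}, which inverts weak equivalences. Suppose that the bundle $(TM)_G\to M_G$ and the adjoint bundle $EG\times_G\mathfrak g\to BG$ are $h$-oriented. To a homotopy pullback
\[
\xymatrix{
P \ar[d] \ar[r] & X \ar[d] \\
Y \ar[r] & M_G
}
\]
Kaji and Tene \cite{KT} attach a \emph{primary product}
\[
\mu_G: h_k(X)\otimes h_l(Y)\to h_{k+l+d-m}(P),
\]
from which one recovers the string products of Chas--Sullivan and of Chataur--Menichi. We reprove their Theorems 1--3. The first two lead up to the third, which is our main concern. The letter $t$ always stands for a bundle transfer.

\begin{theorem}[Propositions \ref{primary}, \ref{primary-res} and \ref{primary-ext}]\label{A}
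The product $\mu_G$ is associative up to sign, is natural for maps over $M_G$, and has a cohomological counterpart $h^n(P)\to h^{n-d+m}(X\times Y)$. For compatible orientations it satisfies
\[
t\circ\mu_G=\pm\mu_H\circ(t\otimes t),\qquad \mu_G=\pm t\circ\mu_{G/N},
\]
where $H$ is a closed subgroup and $N$ is a closed normal subgroup acting trivially on $M$.
\end{theorem}

Now take ordinary homology with coefficients in a commutative ring $R$. Write $K$ and $L$ for the homotopy fibres of $X\to BG$ and $Y\to BG$, and put $\dim_R K=\sup\{j\mid H_j(K;R)\neq0\}$.

\begin{theorem}[Theorem \ref{vanishing}]\label{B}
If $k+d>\dim_RK$ or $l+d>\dim_RL$, then $\mu_G$ is zero on $H_k(X;R)\otimes H_l(Y;R)$.
\end{theorem}

\begin{theorem}[Theorem \ref{secondary}, Propositions \ref{secondary-maps}, \ref{secondary-res} and \ref{secondary-ext}]\label{C}
If $k+d>\dim_RK$ and $l+d>\dim_RL$, there is a secondary product
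\[
\overline\mu_G: H_k(X;R)\otimes H_l(Y;R)\to H_{k+l+d-m+1}(P;R).
\]
Whenever the products involved are defined, it is natural for maps over $M_G$ and for change of rings, and it satisfies the two identities of Theorem \ref{A}.
\end{theorem}

Appendix \ref{comparison} shows that our products are those of \cite{KT}, up to sign.

The idea is as follows. The essential case is $M=pt$, where the primary product is induced by a chain map $w$ that is natural in both variables. Fix a $k$-cycle $a$ of $X$. On a simplex of $Y$, the operator $w(a\otimes-)$ takes values in a space equivalent to $K$, in degrees at least $k+d$. There is no homology in these degrees, so the operator has a natural null-homotopy $s_a$. In the same way a cycle $b$ of $Y$ gives a null-homotopy $s^b$ of $w(-\otimes b)$, and we set
\[
\overline\mu_G([a]\otimes[b])=[\,s_a(b)-s^b(a)\,].
\]

In \cite{KT}, the classes are instead lifted to auxiliary CW-complexes. The Serre spectral sequence is used to invert the Mayer--Vietoris boundary of a homotopy pushout, and a second pushout shows that the lifts do not matter. Naturality for subgroups then needs another description of the resulting homology suspension, and naturality for extensions is stated without a separate proof. Here all of these steps are replaced by one induction over simplices, Lemma \ref{models}, which is the method of acyclic models of Eilenberg and Mac Lane \cite{EM}. For Theorem \ref{A} we keep the definition and the plan of \cite{KT}, including their auxiliary group $G\times_{G/N}G$. That proof becomes shorter because we use orbit spaces of free actions, so that no diagrams of homotopy pullbacks have to be checked. No lemma of \cite{KT} is used. Beyond textbook topology, we quote only the formal properties of the bundle transfer listed in \S\ref{transfer}.

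The idea of comparing two reasons for the vanishing of this product is due to Kreck, who glued two null-bordisms to obtain a product on $H_*(BG)$; see \cite{Te}. For finite $G$, Tene \cite{Te} described that product by joins of resolutions and identified it with the product in negative Tate cohomology. Salomonsson \cite{Sa} gave a construction by joins for $X=Y=BG$ with mod $p$ coefficients. The Tate theory of Greenlees and May \cite{GM} yields a product of the same degree, whose agreement with $\overline\mu_G$ is left open in \cite{KT}. A rational case of Theorem \ref{B} is \cite[Theorem 14]{FT}, and a related primary product for stacks appears in \cite{BGNX}. Transfers on chains are also well known; see for instance \cite{BB}.

\medskip
We close the introduction by fixing models. Turn $X\to M_G$ and $Y\to M_G$ into fibrations in the usual functorial way, and take for $K$ and $L$ the pullbacks of the principal bundle $EG\times M\to M_G$. They are \emph{principal $G$-spaces}, meaning total spaces of numerable principal $G$-bundles, and they come with equivariant maps to $M$ which are Serre fibrations. The Borel construction preserves homotopy pullbacks, so we may write
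\[
X=K/G,\qquad Y=L/G,\qquad Z=K\times_ML,\qquad P=Z/G\ \subseteq\ Q=(K\times L)/G.
\]
Our constructions apply to any principal $G$-spaces with such fibrations to $M$. These map by weak equivalences to the models just described, so by naturality they give the same products.

\section{The primary product $\mu_G$}\label{sec:primary}

Every sign $\pm$ below depends only on the degrees and dimensions involved.

\subsection{The bundle transfer}\label{transfer}
Call a compact Lie group \emph{oriented} if its universal adjoint bundle is $h$-oriented. Products of groups carry the product orientation. Let $\Lambda\subseteq\Gamma$ be oriented groups and let $W$ be a principal $\Gamma$-space. The vertical tangent bundle of $p:W/\Lambda\to W/\Gamma$ is associated to $\mathrm{Lie}(\Gamma)/\mathrm{Lie}(\Lambda)$, so it inherits an orientation. The Pontryagin--Thom construction gives the transfer
\[
t=t^\Gamma_\Lambda: h_n(W/\Gamma)\to h_{n+\dim(\Gamma/\Lambda)}(W/\Lambda),
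\]
and a map in the opposite direction in cohomology. We use the following standard properties (\cite[Chap.~V, \S6]{Bo}; see also \cite{BG}).
\begin{enumerate}[(T1)]
\item The transfer depends only on the oriented smooth bundle $p$. It is defined for pairs, commutes with connecting homomorphisms up to sign, and is natural for pullbacks. Over a point it sends $1$ to the fundamental class of the fibre.
\item $t^\Lambda_{\Lambda'}\,t^\Gamma_\Lambda=\pm t^\Gamma_{\Lambda'}$.
\item $t^{\Gamma\times\Gamma'}_{\Lambda\times\Lambda'}(x\times y)=\pm t^\Gamma_\Lambda x\times t^{\Gamma'}_{\Lambda'}y$.
\item $t(x\cap c)=\pm tx\cap p^*c$, for absolute or relative classes.
\end{enumerate}

\subsection{Intersecting with the diagonal}
Let $\Gamma$ act on $M$ with $(TM)_\Gamma$ oriented, and let $W\to M\times M$ be an equivariant map which is a fibration. For an invariant subset $U\subseteq M\times M$, let $W[U]\subseteq W/\Gamma$ be the orbit space of its preimage. The normal bundle of the diagonal $\Delta$ is $TM$, so the orientation pulls back to a class $u\in h^m(W/\Gamma,W/\Gamma\setminus W[\Delta])$. For an invariant open tubular neighbourhood $U$ of $\Delta$, define
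\[
\delta: h_n(W/\Gamma)\longrightarrow h_n(W[U],W[U\setminus\Delta])\xrightarrow{\ \cap u\ }h_{n-m}(W[U])\cong h_{n-m}(W[\Delta]).
\]
The first map passes to relative homology and applies excision. The last isomorphism holds because $W\to M\times M$ is a fibration. Any two choices of $U$ contain a third, so $\delta$ is independent of $U$, and it is natural in $W$. By (T1), (T4) and the compatibility of cap and cross products,
\begin{equation}\label{commute}
\delta\, t^\Gamma_\Lambda=\pm t^\Gamma_\Lambda\,\delta,\qquad
\delta x\times y=\pm\delta(x\times y),\qquad y\times\delta x=\pm\delta(y\times x).
\end{equation}
Here the Thom classes are all pulled back from the one for $\Gamma$.

\subsection{Definition and properties}
Regard $G$ as the diagonal subgroup of $G\times G$, and define
\[
\mu_G: h_k(X)\otimes h_l(Y)\xrightarrow{\ \times\ }h_{k+l}(X\times Y)\xrightarrow{\ t^{G\times G}_G\ }h_{k+l+d}(Q)\xrightarrow{\ \delta\ }h_{k+l+d-m}(P).
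\]
The cohomological counterpart is obtained by reversing the last two arrows: take the cup product with $u$, and then the transfer in cohomology.

\begin{prop}\label{primary}
The product $\mu_G$ is $h_*(pt)$-linear and associative up to sign. It is natural for maps over $M_G$ and for multiplicative transformations of $h$ that preserve the orientations.
\end{prop}
\begin{proof}
Each of the three arrows is linear and natural. For associativity, take classes $\alpha_i\in h_*(K_i/G)$, $i=1,2,3$, and put $x=t^{G^3}_G(\alpha_1\times\alpha_2\times\alpha_3)$. By (T2), (T3) and \eqref{commute}, the two iterated products are $\pm\delta_{23}\delta_{12}x$ and $\pm\delta_{12}\delta_{23}x$, where $\delta_{ij}$ refers to the diagonal $z_i=z_j$ of $M^3$.

Using an invariant metric, choose tubular neighbourhoods of these two diagonals by asking that $z_1$, respectively $z_3$, lie in a small ball about $z_2$. Their intersection deformation retracts onto $\{z_1=z_2=z_3\}$. Hence the corresponding open set $O\subseteq(K_1\times K_2\times K_3)/G$ is weakly equivalent to its subspace $(K_1\times_MK_2\times_MK_3)/G$. In $h_*(O)$, both classes are obtained by excising $x$ to $O$ and capping with the two Thom classes, in one order or the other. So they agree up to sign.
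\end{proof}

\begin{prop}[Restriction]\label{primary-res}
Let $H\subseteq G$ be a closed oriented subgroup, and give $(TM)_H$ the orientation pulled back from $(TM)_G$. Then $t^G_H\,\mu_G=\pm\mu_H(t^G_H\otimes t^G_H)$.
\end{prop}
\begin{proof}
By (T2) and (T3),
\begin{equation}\label{res}
t^G_H\,t^{G\times G}_G(\alpha\times\beta)=\pm t^{G\times G}_H(\alpha\times\beta)=\pm t^{H\times H}_H(t^G_H\alpha\times t^G_H\beta).
\end{equation}
Apply $\delta$ and use \eqref{commute}.
\end{proof}

Next let $N\subseteq G$ be a closed normal subgroup acting trivially on $M$. Assume that $G/N$ and $(TM)_{G/N}$ are oriented, and that the orientation of $(TM)_G$ is pulled back from the latter. As spaces over $M_{G/N}$, the spaces $X$ and $Y$ correspond to the principal $G/N$-spaces $K/N$ and $L/N$. Put $\Gamma=G\times_{G/N}G$, so that $G\subseteq\Gamma\subseteq G\times G$. For the group $G/N$, the spaces $Q$ and $P$ are then $(K\times L)/\Gamma$ and $Z/\Gamma$. Orient $\Gamma$ so that $t^{G\times G}_\Gamma$ is the transfer in the definition of $\mu_{G/N}$.

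\begin{prop}[Extension]\label{primary-ext}
We have $\mu_G=\pm t^\Gamma_G\,\mu_{G/N}$, where $t^\Gamma_G$ is the transfer of $Z/G\to Z/\Gamma$.
\end{prop}
\begin{proof}
Apply $\delta$ to $t^{G\times G}_G=\pm t^\Gamma_G\,t^{G\times G}_\Gamma$ and use \eqref{commute}.
\end{proof}

\section{Acyclic models and the vanishing of $\mu_G$}\label{sec:vanishing}

For the rest of the paper, $C$ and $H_*$ denote singular chains and homology with coefficients in $R$.

Let $\Phi$ be a functor from spaces $A$ over a fixed space $X$ to chain complexes of $R$-modules. A \emph{model} of dimension $p$ is a singular simplex $\sigma:\Delta^p\to X$, viewed as a space over $X$. Let $\iota_\sigma\in C_p(\sigma)$ be its identity simplex. Every singular simplex of $A$ is the image of exactly one $\iota_\sigma$ under exactly one map over $X$. So a natural linear map $f:C(A)\to\Phi(A)$ amounts to an arbitrary choice of the elements $f(\iota_\sigma)\in\Phi(\sigma)$.

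The same holds for natural maps $C(A)\otimes C(B)\to\Phi(A,B)$, with $A$ over $X$ and $B$ over $Y$. The models are then pairs $(\sigma,\tau)$, with generator $\iota_\sigma\otimes\iota_\tau$, and their dimensions add. The next lemma and its proof apply in both settings.

\begin{lem}\label{models}
Let $f$ be a natural map of degree $n$ into $\Phi$ with $\partial f=\epsilon f\partial$, where $\epsilon=\pm1$. Suppose that $H_j\Phi(\sigma)=0$ for all models $\sigma$ and all $j>n$.
\begin{enumerate}
\item If $f(\iota_\sigma)$ is a boundary for every model of dimension $0$, then $f$ has a \emph{null-homotopy}, that is, a natural map $s$ with $\partial s+\epsilon s\partial=f$.
\item The values of two null-homotopies of $f$ on a cycle differ by a boundary.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Suppose that $s$ has been defined in dimensions below $p$, and let $\sigma$ have dimension $p$. The chain $z=f(\iota_\sigma)-\epsilon s(\partial\iota_\sigma)$ of $\Phi(\sigma)$ has degree $n+p$, and $\partial z=\epsilon(f-\partial s)(\partial\iota_\sigma)=0$. It is a boundary, by the hypothesis on $f$ if $p=0$ and by the hypothesis on $\Phi$ if $p>0$. Choose $s(\iota_\sigma)$ with boundary $z$.

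(2) The difference of the two null-homotopies satisfies the hypotheses of (1), with $n+1$ and $-\epsilon$ in place of $n$ and $\epsilon$. It is therefore null-homotopic, and sends cycles to boundaries.
\end{proof}

The same induction lifts the transfer to chains. Let $E\to X$ be a bundle as in \S\ref{transfer}, with fibre $F$ of dimension $e$, and let $E_A$ be its pullback to a space $A$ over $X$.

\begin{lem}\label{chain-transfer}
There is a natural map $\ct:C(A)\to C(E_A)$ of degree $e$ with $\partial\ct=\ct\partial$, which induces $\pm t$.
\end{lem}
\begin{proof}
If $\sigma$ is a point, let $\ct(\iota_\sigma)$ be a fundamental cycle of the fibre. If $\sigma$ has dimension $p>0$, then inductively $\ct(\partial\iota_\sigma)$ is a cycle of degree $e+p-1$ in $E_\sigma\cong\Delta^p\times F$. It bounds for $p=1$ because the fibres are coherently oriented, and for $p>1$ because $\dim F=e$. Choose $\ct(\iota_\sigma)$ with this boundary.

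By naturality, it suffices to compare $\ct_*$ with $t$ on $H_k(S)$ for a finite $k$-dimensional CW-complex $S$ over $X$. Let $S'$ be its $(k-1)$-skeleton. The space $E_{S'}$ is built from pieces $D^i\times F$ with $i<k$, so $H_{k+e}(E_S)$ injects into $H_{k+e}(E_S,E_{S'})$. Hence it suffices to compare the two maps on a cell $(D^k,\partial D^k)$. Connecting homomorphisms and excision reduce this to a point, where they agree by (T1).
\end{proof}

For $A$ over $X$ and $B$ over $Y$, let $Q_{A,B}$ be the pullback of $Q\to X\times Y$ to $A\times B$. The cross product of chains followed by $\ct$ is a natural map
\[
w_G: C(A)\otimes C(B)\to C(Q_{A,B})
\]
of degree $d$ which commutes with $\partial$. For cycles $a$ of $X$ and $b$ of $Y$ we have $\mu_G([a]\otimes[b])=\pm\delta[w_G(a\otimes b)]$. A principal bundle over a simplex is trivial, so for singular simplices $\sigma$ of $X$ and $\tau$ of $Y$,
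\begin{equation}\label{fibres}
Q_{X,\tau}\simeq(K\times G)/G\cong K,\qquad Q_{\sigma,Y}\simeq L,\qquad Q_{\sigma,\tau}\simeq G.
\end{equation}

\begin{thm}\label{vanishing}
If $k+d>\dim_RK$ or $l+d>\dim_RL$, then $\mu_G$ is zero on $H_k(X)\otimes H_l(Y)$.
\end{thm}
\begin{proof}
Let $a\in C_k(X)$ and $b\in C_l(Y)$ be cycles, and suppose that $k+d>\dim_RK$. The natural map $w_G(a\otimes-):C(B)\to C(Q_{X,B})$ has degree $k+d$. By \eqref{fibres}, Lemma \ref{models}(1) applies to it with $\epsilon=(-1)^k$. Thus $w_G(a\otimes b)$ is a boundary. In the other case, use $w_G(-\otimes b)$ and $\epsilon=1$.
\end{proof}

\section{The secondary product $\overline\mu_G$}\label{sec:secondary}

When both inequalities hold, the last proof fills the cycle $w_G(a\otimes b)$ in two ways, and we take the difference. This step does not involve the group. So let $Q\to X\times Y$ be any map, and let $w:C(A)\otimes C(B)\to C(Q_{A,B})$ be any natural map of degree $n$ with $\partial w=w\partial$. Call $(k,l)$ \emph{admissible} if, for all singular simplices $\sigma$ of $X$ and $\tau$ of $Y$,
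\[
H_j(Q_{X,\tau})=0\quad(j\ge k+n),\qquad H_j(Q_{\sigma,Y})=0\quad(j\ge l+n).
\]
In this case, for cycles $a\in C_k(X)$ and $b\in C_l(Y)$, Lemma \ref{models}(1) provides natural maps
\begin{equation}\label{homotopies}
\begin{aligned}
s_a&:C(B)\to C(Q_{X,B}), &\qquad \partial s_a(y)+(-1)^ks_a(\partial y)&=w(a\otimes y),\\
s^b&:C(A)\to C(Q_{A,Y}), & \partial s^b(x)+s^b(\partial x)&=w(x\otimes b).
\end{aligned}
\end{equation}
Both $s_a(b)$ and $s^b(a)$ have boundary $w(a\otimes b)$. Put
\[
\overline w(a,b)=[\,s_a(b)-s^b(a)\,]\in H_{k+l+n+1}(Q).
\]

\begin{lem}\label{well-defined}
This formula defines a homomorphism $\overline w:H_k(X)\otimes H_l(Y)\to H_{k+l+n+1}(Q)$, which depends only on the natural chain homotopy class of $w$. Moreover, $\overline{-w}=-\overline w$.
\end{lem}
\begin{proof}
By Lemma \ref{models}(2), we may compute $\overline w(a,b)$ from any solutions of \eqref{homotopies}. These equations are linear, so $\overline w$ is bilinear and changes sign with $w$.

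If $a=\partial a'$, take $s_a(y)=w(a'\otimes y)$. Then
\[
s_a(b)-s^b(a)=w(a'\otimes b)-s^b(\partial a')=\partial s^b(a').
\]
If $b=\partial b'$, take $s^b(x)=(-1)^{|x|}w(x\otimes b')$. Then
\[
s_a(b)-s^b(a)=s_a(\partial b')-(-1)^kw(a\otimes b')=(-1)^{k+1}\partial s_a(b').
\]
Finally, if $w$ is replaced by $w+\partial\eta+\eta\partial$ with $\eta$ natural, add $\eta(a\otimes-)$ to $s_a$ and $\eta(-\otimes b)$ to $s^b$. The difference $s_a(b)-s^b(a)$ does not change.
\end{proof}

Return to $Q=(K\times L)/G$ and $w=w_G$.

\begin{thm}\label{secondary}
If $k+d>\dim_RK$ and $l+d>\dim_RL$, then
\[
\overline\mu_G=\delta\circ\overline{w_G}:H_k(X)\otimes H_l(Y)\to H_{k+l+d-m+1}(P)
\]
is defined and is independent of all choices.
\end{thm}
\begin{proof}
By \eqref{fibres}, the inequalities say that $(k,l)$ is admissible. Two choices of $w_G$ agree in homology on pairs of points, and $Q_{\sigma,\tau}\simeq G$ has no homology above degree $d$. So they are naturally homotopic by Lemma \ref{models}(1), and Lemma \ref{well-defined} applies.
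\end{proof}

\section{Naturality of the secondary product $\overline\mu_G$}\label{sec:naturality}

In each statement we assume that the secondary products on both sides are defined. Since $\delta$ is natural and commutes with transfers up to sign, it suffices to treat $\overline{w_G}$.

\begin{prop}\label{secondary-maps}
The product $\overline\mu_G$ is natural for maps $f:X'\to X$ and $g:Y'\to Y$ over $M_G$, and for ring homomorphisms $R\to R'$.
\end{prop}
\begin{proof}
The space $Q$ of the pair $(X',Y')$ is $Q_{X',Y'}$, so we may use the same $w_G$ for both pairs. Let $a$ and $b$ be cycles of $X'$ and $Y'$. For $B$ over $Y'$, both $s_{fa}$ and the image of $s_a$ are null-homotopies of $w_G(fa\otimes-):C(B)\to C(Q_{X,B})$. By Lemma \ref{models}(2), the image of $s_a(b)$ in $C(Q)$ differs from $s_{fa}(gb)$ by a boundary. The same holds for $s^b(a)$ and $s^{gb}(fa)$. For a ring homomorphism, tensor $w_G$, $s_a$ and $s^b$ with $R'$.
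\end{proof}

The two remaining identities follow from the corresponding primary identities, evaluated on points.

\begin{prop}[Restriction]\label{secondary-res}
In the setting of Proposition \ref{primary-res}, $t^G_H\,\overline\mu_G=\pm\overline\mu_H(t^G_H\otimes t^G_H)$.
\end{prop}
\begin{proof}
Put $e=\dim(G/H)$ and regard $Q'=(K\times L)/H$ as a bundle over $X\times Y$. Its fibre is a closed manifold of dimension $d+e$. Write $\ct$ for the chain maps that lift $t^G_H$ on $Q$, $X$ and $Y$. There are two natural maps $C(A)\otimes C(B)\to C(Q'_{A,B})$ of degree $d+e$ which commute with $\partial$:
\[
w_1(x\otimes y)=\ct\, w_G(x\otimes y),\qquad w_2(x\otimes y)=(-1)^{e|y|}w_H(\ct x\otimes\ct y).
\]
By \eqref{res}, they agree in homology on pairs of points, up to a fixed sign. So $w_1$ is naturally homotopic to $\pm w_2$ by Lemma \ref{models}(1). As in \eqref{fibres}, we have $Q'_{X,\tau}\simeq(K\times G)/H\cong K\times G/H$ and $Q'_{\sigma,Y}\simeq L\times G/H$. Since $G/H$ is a finite complex of dimension $e$, the pair $(k,l)$ is admissible for $w_1$ and $w_2$. Thus $\overline{w_1}=\pm\overline{w_2}$.

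If $s_a$ and $s^b$ solve \eqref{homotopies} for $w_G$, then $\ct s_a$ and $\ct s^b$ solve it for $w_1$. If $s_{\ct a}$ and $s^{\ct b}$ solve it for $w_H$, then $y\mapsto(-1)^{e|y|}s_{\ct a}(\ct y)$ and $x\mapsto(-1)^{el}s^{\ct b}(\ct x)$ solve it for $w_2$. Therefore
\[
\ct_*\,\overline{w_G}(a,b)=\overline{w_1}(a,b)=\pm\overline{w_2}(a,b)=\pm\overline{w_H}(\ct a,\ct b).\qedhere
\]
\end{proof}

\begin{prop}[Extension]\label{secondary-ext}
In the setting of Proposition \ref{primary-ext}, $\overline\mu_G=\pm t^\Gamma_G\,\overline\mu_{G/N}$.
\end{prop}
\begin{proof}
Let $\ct$ lift the transfer of $Q\to(K\times L)/\Gamma$. By (T2), the maps $w_G$ and $\ct\,w_{G/N}$ agree in homology on pairs of points, up to a fixed sign. By Lemma \ref{models}(1), they are naturally homotopic up to that sign. Applying $\ct$ to solutions of \eqref{homotopies} for $w_{G/N}$ gives solutions for $\ct\,w_{G/N}$. Hence $\overline{w_G}=\pm\overline{\ct\,w_{G/N}}=\pm\ct_*\,\overline{w_{G/N}}$.
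\end{proof}

This completes the proofs of Theorems \ref{A}, \ref{B} and \ref{C}.

\appendix
\section{Comparison with the products of Kaji and Tene}\label{comparison}

The primary product of \cite[\S2]{KT} is the cross product, followed by the transfer of $Q\to X\times Y$ and an umkehr map for $P\subseteq Q$. That umkehr map is defined by capping with $u$ in all neighbourhoods of $P$, so it equals $\delta$. The transfer there is oriented through the isomorphism $(\mathfrak g\oplus\mathfrak g)/\mathfrak g\cong\mathfrak g$ given by the difference. This is our orientation up to sign, because a matrix in $GL_2(\mathbb R)$, acting on $\mathfrak g\oplus\mathfrak g$, can be deformed to the identity or to the interchange of the summands. So the primary products agree up to sign.

For the secondary product, \cite[\S4]{KT} chooses maps $f:S\to X$ and $g:T\to Y$ from CW-complexes of dimensions $k$ and $l$, and lifts the given classes to $[a]\in H_k(S)$ and $[b]\in H_l(T)$. Let $D$ be the double mapping cylinder of
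\[
Q_{S,Y}\longleftarrow Q_{S,T}\longrightarrow Q_{X,T}.
\]
Their definition takes the class in $H_{k+l+d+1}(D)$ whose Mayer--Vietoris boundary is $t([a]\times[b])$, maps it to $H_*(Q)$, and applies $\delta$.

\begin{prop}
The resulting class is $\pm\overline\mu_G(f_*[a]\otimes g_*[b])$.
\end{prop}
\begin{proof}
The cycle $z=w_G(a\otimes b)$ of $Q_{S,T}$ represents $\pm t([a]\times[b])$. By \eqref{homotopies}, its image in $Q_{X,T}$ is $\partial s_{fa}(b)$, and its image in $Q_{S,Y}$ is $\partial s^{gb}(a)$. Hence
\[
s_{fa}(b)-[0,1]\times z-s^{gb}(a)
\]
is a cycle of $D$ with Mayer--Vietoris boundary $\pm[z]$. In $Q$, the middle term becomes a degenerate cycle, and so a boundary. The other two terms become $s_{fa}(gb)-s^{gb}(fa)$, which represents $\overline{w_G}(fa,gb)$.
\end{proof}

\begin{rem}
The paper \cite{KT} also contains a Theorem 4, on a product into the homotopy pushout of $X\leftarrow P\to Y$ whose Mayer--Vietoris boundary is $\mu_G$. It plays no part in Theorems \ref{A}--\ref{C}, and we do not treat it. As stated it needs a further hypothesis. If $G$ is trivial and $X=Y=M=S^1$, with identity maps, then this boundary map is zero, whereas $\mu_G([S^1]\otimes[S^1])=\pm[S^1]$.
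\end{rem}

\end{document}
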